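\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{^{\top}}

\begin{document}
\title{Wishart exponential families on cones related to decomposable graphs: all the shape parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a decomposable graph, $P_G$ the cone of positive definite matrices with zeros prescribed by $G$, and $Q_G$ its dual cone. We find all products of real powers of principal minors that are reproduced by the Laplace transform on $Q_G$ or on $P_G$: they are the generalized power functions of the eliminating orders of $G$. This determines, for every decomposable graph, the parameter sets of the type I and type II Wishart distributions of Letac and Massam. The Letac--Massam conjecture turns out to hold exactly when no minimal separator is properly contained in another. We also give the inverse mean map and the variance function of every type I family.

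\medskip\noindent\textbf{Keywords:} Wishart distribution, graphical model, decomposable graph, Letac--Massam conjecture
\end{abstract}

\section{Introduction}

In a Gaussian model that is Markov with respect to a decomposable graph $G$, the role of the Wishart law is shared by the hyper Wishart law on $Q_G$ (Dawid and Lauritzen 1993) and the $G$-Wishart law on $P_G$ (Roverato 2000). Each has one shape parameter. Letac and Massam (2007) embedded them in the type I and type II families, which have a shape parameter for each clique and each minimal separator. A shape parameter is acceptable when the corresponding product of minors is reproduced by the Laplace transform. They asked for the sets $\mathcal A$ and $\mathcal B$ of acceptable parameters, found them for homogeneous graphs and for the path $A_4$, and conjectured a description for the remaining graphs.

Later work mostly produced acceptable parameters. Gamma integrals for the power functions of an eliminating order were obtained on $Q_G$ by Andersson and Klein (2010) and on $P_G$ by Ben-David, Li, Massam and Rajaratnam (2011). Using them, Ben-David and Rajaratnam (2020) found counterexamples to the conjecture. Graczyk, Ishi and Mamane (2017) computed the Laplace transforms of these power functions on the paths $A_n$, together with the inverse mean map and variance function on $Q_{A_n}$. Graczyk, Ishi, Mamane and Ochiai (2017) then proved the conjecture on $Q_{A_n}$. To our knowledge, the sets $\mathcal A$ and $\mathcal B$ have not been determined beyond homogeneous graphs and paths.

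We prove that the known gamma integrals are the only ones, for every decomposable graph and on both cones (Theorem~\ref{main}). We allow an arbitrary real exponent on every complete set of vertices, not only on cliques and separators. The new part of the theorem is the necessity of its condition.

The proof does not evaluate the unknown integrals. We show that the Laplace identity survives a degeneration of the cones which changes the graph. Combinatorially this degeneration is the classical shifting operation of Erd\H os--Ko--Rado and Kelmans. Suitable sequences of shifts lead to graphs on which a moment computation decides the question.

\medskip\noindent\textit{Plan of the article.} Section~\ref{prelim} fixes the notation and states the main theorem. Section~\ref{rec} gives two ways of removing a vertex, and Section~\ref{deg} constructs the degeneration. Section~\ref{almost} treats the graphs at which the degenerations end. The main theorem is proved in Section~\ref{blocks}. Section~\ref{var} is on the inverse mean map and the variance function. In Section~\ref{LM} we describe $\mathcal A$ and $\mathcal B$ and decide the Letac--Massam conjecture for each graph.

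\section{Preliminaries on decomposable graphs and related cones}\label{prelim}

Let $G=(V,\mathcal E)$ be a decomposable graph, that is, a graph without induced cycles of length at least four. It need not be connected. Put $n=|V|$. A \emph{clique} is a maximal complete set. The cliques can be arranged in a junction tree, in which those containing a given vertex form a subtree. The nonempty intersections of adjacent cliques are the (minimal) \emph{separators} $S$, with multiplicities $\nu(S)$.

Let $Z_G$ be the space of symmetric matrices vanishing at non-adjacent pairs. Let $I_G$ be the space of incomplete symmetric matrices given on the diagonal and on the edges, and $\pi$ the projection onto $I_G$. The two spaces are paired by $\langle x,y\rangle=\sum_{i,j}x_{ij}y_{ij}$ and carry the Lebesgue measure of their independent entries. We write $|x_C|$ for a principal minor, with $|x_\emptyset|=1$. Put
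\[
P_G=\{y\in Z_G:\ y>0\},\qquad Q_G=\{x\in I_G:\ x_K>0\text{ for all cliques }K\},
\]
\[
\varphi_G(x)=\prod_K|x_K|^{-(|K|+1)/2}\prod_S|x_S|^{\nu(S)(|S|+1)/2}.
\]
We use the following facts (Letac and Massam 2007, Proposition 2.1 and Theorem 2.1). The cones $P_G$ and $Q_G$ are dual. Each $x\in Q_G$ has a unique positive definite completion $\hat x$ with $\hat x^{-1}\in P_G$. Moreover,
\begin{equation}\label{hat}
|\hat x|=\prod_K|x_K|\prod_S|x_S|^{-\nu(S)},\qquad \Lambda_G(x):=\hat x^{-1}=\grad\log|\hat x|.
\end{equation}
The map $\Lambda_G:Q_G\to P_G$ is a diffeomorphism with inverse $y\mapsto\pi(y^{-1})$, and its Jacobian has absolute value $\varphi_G^2$.

\subsection{Eliminating orders}

For $D\subset V$, let $N(D)$ be the set of vertices outside $D$ with a neighbour in $D$, and let $N[v]=N(v)\cup\{v\}$. A vertex $v$ is \emph{simplicial} if $N(v)$ is complete. By Dirac's lemma, a non-complete decomposable graph has two non-adjacent simplicial vertices. An order $\prec$ on $V$ is \emph{eliminating} if each set $v^+=\{w\in N(v):v\prec w\}$ is complete. By Dirac's lemma, any complete set, in any order, can be placed at the end of an eliminating order.

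\subsection{Generalized power functions}

For a family $a=(a_C)$ of real numbers indexed by the nonempty complete sets, for an eliminating order $\prec$ and for $s\in\R^V$, put
\[
H_a(x)=\prod_C|x_C|^{a_C},\qquad
\delta^\prec_s(x)=\prod_{v\in V}\Bigl(\frac{|x_{v\cup v^+}|}{|x_{v^+}|}\Bigr)^{s_v},\qquad x\in Q_G .
\]
The minors are distinct irreducible polynomials, so $H_a$ determines $a$. We call $(G,a)$ a \emph{Riesz pair} if $H_a=\delta_s^\prec$ for some $\prec$ and $s$.

\begin{defn}
The pair $(G,a)$ is \emph{admissible} of type I, respectively of type II, if for some $0<\gamma<\infty$
\begin{align}
\int_{Q_G}e^{-\langle x,y\rangle}H_a(x)\varphi_G(x)\,dx&=\gamma\,H_a(\pi(y^{-1}))&&\text{for all }y\in P_G,\tag{I}\\
\int_{P_G}e^{-\langle x,y\rangle}H_a(\pi(y^{-1}))\,dy&=\gamma\,H_a(x)\varphi_G(x)&&\text{for all }x\in Q_G.\tag{II}
\end{align}
\end{defn}

\begin{thm}\label{main}
Let $G$ be any decomposable graph.
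\begin{enumerate}
\item Identity {\rm(I)} holds if and only if $H_a=\delta_s^\prec$ for an eliminating order $\prec$ and some $s$ with $s_v>|v^+|/2$ for all $v$. Then $\gamma=\pi^{|\mathcal E|/2}\prod_v\Gamma(s_v-|v^+|/2)$.
\item Identity {\rm(II)} holds if and only if $H_a=\delta_{-s}^\prec$ for an eliminating order $\prec$ and some $s$ with $s_v>-1-|v^+|/2$ for all $v$. Then $\gamma=\pi^{|\mathcal E|/2}\prod_v\Gamma(s_v+1+|v^+|/2)$.
\end{enumerate}
\end{thm}

The proof occupies Sections~\ref{rec}--\ref{blocks}. There ``admissible'' refers to either type, fixed once and for all.

\section{Recurrent construction of the cones and changes of variables}\label{rec}

Call a vertex $v$ \emph{free} for $(G,a)$ if it is simplicial and $a_C=0$ for all $C\ni v$ other than $N[v]$. Then, with $s=a_{N[v]}$,
\[
H_a(x)=\bigl(|x_{N[v]}|/|x_{N(v)}|\bigr)^s\,H_{a'}(x_{V\setminus v}),
\]
where $a'$ is obtained by restricting $a$ to $G-v$ and adding $s$ to the exponent of $N(v)$. The first vertex of $\prec$ is free for $\delta^\prec_s$. If $v$ is free and $(G-v,a')$ is a Riesz pair, then so is $(G,a)$.

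The following computation is standard; for paths it is that of Graczyk, Ishi and Mamane (2017).

\begin{lem}\label{free}
Let $v$ be free and $m=|N(v)|$. Then $(G,a)$ is admissible if and only if $(G-v,a')$ is admissible and $s>m/2$ (type I) or $s<1+m/2$ (type II). The ratio of the two constants $\gamma$ is $\pi^{m/2}\Gamma(s-m/2)$, respectively $\pi^{m/2}\Gamma(1+m/2-s)$.
\end{lem}

\begin{proof}
Put $N=N(v)$. Parametrize $Q_G$ by $(\alpha,\beta,x')\in\R_+\times\R^N\times Q_{G-v}$ and $P_G$ by $(\lambda,b,y')\in\R_+\times\R^N\times P_{G-v}$:
\[
x_{V\setminus v}=x',\quad x_{Nv}=x'_N\beta,\quad x_{vv}=\alpha+\beta\T x'_N\beta,\qquad y=\lambda(e_v+b)(e_v+b)\T+y'.
\]
The Jacobians are $|x'_N|$ and $\lambda^m$. The point $\pi(y^{-1})$ has coordinates $(1/\lambda,-b,\pi(y'^{-1}))$, and
\[
\langle x,y\rangle=\lambda\alpha+\lambda(b+\beta)\T x'_N(b+\beta)+\langle x',y'\rangle,\qquad
\varphi_G(x)=\alpha^{-1-m/2}|x'_N|^{-1/2}\varphi_{G-v}(x').
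\]
Integrating in $\beta$ and $\alpha$, the left side of (I) becomes $\pi^{m/2}\Gamma(s-m/2)\lambda^{-s}$ times the left side of (I) for $(G-v,a')$. Integrating in $b$ and $\lambda$, the left side of (II) becomes $\pi^{m/2}\Gamma(1+m/2-s)\alpha^{s-1-m/2}|x'_N|^{-1/2}$ times the left side of (II) for $(G-v,a')$. The gamma integrals are finite exactly in the stated ranges.
\end{proof}

By induction, Lemma~\ref{free} proves Theorem~\ref{main} for Riesz pairs. It remains to show that \emph{every admissible pair is a Riesz pair}.

\begin{lem}\label{apex}
Let $(G,a)$ be admissible, $n\ge2$. Suppose that $r$ is adjacent to all other vertices and that $a_C=0$ unless $r\in C$. Define $a'$ on $G-r$ by
$H_{a'}(x')=|\hat x'|^{-1/2}\prod_{C\neq\emptyset}|x'_C|^{a_{C\cup r}}$. Then $(G-r,a')$ is admissible.
\end{lem}

\begin{proof}
Put $R=V\setminus r$. Use the coordinates $(z,\beta,x')\in\R_+\times\R^R\times Q_{G-r}$ and $(\lambda,b,y')\in\R_+\times\R^R\times P_{G-r}$ given by
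\begin{gather}
x_{rr}=z,\qquad x_{Rr}=z\beta,\qquad x_R=x'+z\,\pi(\beta\beta\T),\notag\\
y_R=y',\qquad y_{Rr}=y'b,\qquad y_{rr}=\lambda+b\T y'b.\label{ycoord}
\end{gather}
The Jacobians are $z^{n-1}$ and $|y'|$, and $\pi(y^{-1})$ has coordinates $(1/\lambda,-b,\pi(y'^{-1}))$. With $s=\sum_Ca_C$ we have
\begin{gather*}
\langle x,y\rangle=z\lambda+z(b+\beta)\T y'(b+\beta)+\langle x',y'\rangle,\\
H_a(x)=z^s|\hat x'|^{1/2}H_{a'}(x'),\qquad\varphi_G(x)=z^{-(n+1)/2}|\hat x'|^{-1/2}\varphi_{G-r}(x').
\end{gather*}
The Gaussian integral in $\beta$, or in $b$, equals $(\pi/z)^{(n-1)/2}|y'|^{-1/2}$. In (I), take $\lambda=1$, integrate in $\beta$ and $z$, and cancel $|y'|^{-1/2}$. In (II), take $z=1$ and integrate in $b$ and $\lambda$; the powers of $|y'|$ cancel under the integral. In both cases we obtain the identity for $(G-r,a')$.
\end{proof}

\section{Degeneration of the cones}\label{deg}

\subsection{Tree models and uncrossing}

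A \emph{tree model} of $(G,a)$ is a finite tree whose nodes $t$ carry complete sets $B_t$, called \emph{bags} and possibly empty, and real weights $a_t$, such that:
\begin{itemize}
\item each $T_v=\{t:v\in B_t\}$ is a subtree, and every complete set lies in a bag;
\item of two adjacent bags, one is obtained from the other by adding one vertex;
\item $H_a(x)=\prod_t|x_{B_t}|^{a_t}$.
\end{itemize}
There is a model in which every nonempty complete set is a bag. Indeed, take a junction tree, replace each edge $KK'$ by a path descending to $K\cap K'$ and ascending again, and attach a descending path for each complete set. In any model, $u$ and $v$ are adjacent if and only if $T_u\cap T_v\ne\emptyset$. Also
\begin{equation}\label{treedet}
|\hat x|=\prod_t|x_{B_t}|\Big/\prod_{\text{edges }tt'}|x_{B_t\cap B_{t'}}|,
\end{equation}
because contracting an edge with nested bags does not change the right side, and repeated contractions end in a junction tree.

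Let $u,v$ be adjacent. To \emph{uncross} $(u,v)$ is to replace $T_u$ by $T_u\cap T_v$ and $T_v$ by $T_u\cup T_v$. A bag $B$ containing $u$ but not $v$ becomes $B^\sharp=(B\setminus u)\cup v$; for the other bags $B^\sharp=B$. The tree, the weights and the sizes of the bags do not change.

The intersection graph of subtrees of a tree is decomposable, and pairwise intersecting subtrees have a common node (Gavril 1974). So we obtain a tree model of a new pair $(G^\sharp,a^\sharp)$. In $G^\sharp$, a third vertex is adjacent to $u$ if it was adjacent to both $u$ and $v$, and to $v$ if it was adjacent to at least one of them.

\begin{thm}\label{shift}
If $(G,a)$ is admissible, then so is $(G^\sharp,a^\sharp)$.
\end{thm}

We shall obtain the identity for $G^\sharp$ as a limit. The next lemma prevents mass from escaping to the boundary in this limit.

\subsection{Absence of mass on the boundary}

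Write both (I) and (II) as $\int_\Omega e^{-\langle z,\theta\rangle}f(z)\,dz=\gamma g(\theta)$ for $\theta\in\Omega^*$, where $\Omega=Q_G$ in type I and $\Omega=P_G$ in type II.

\begin{lem}\label{boundary}
Let $a$ be arbitrary. Let $\mu$ be a positive measure on $\overline\Omega$ which has density $f$ on $\Omega$ and Laplace transform $\gamma g$ on $\Omega^*$. Then $\mu(\partial\Omega)=0$.
\end{lem}

\begin{proof}
\emph{Step 1.} We use Dikin ellipsoids. For $\theta\in\Omega^*$, put $\sigma=\pi(\theta^{-1})$ in type I and $\sigma=\theta$ in type II. With the Hilbert--Schmidt norm, define respectively
\begin{align*}
E(\theta)&=\{\pi(\hat\sigma^{1/2}(I+W)\hat\sigma^{1/2}):\ W=W\T,\ \|W\|\le\tfrac12\},\\
E(\theta)&=\{z\in Z_G:\ \|\hat\sigma^{1/2}z\hat\sigma^{1/2}-I\|\le\tfrac12\}.
\end{align*}
The map $Z_G\ni w\mapsto\pi(\hat\sigma w\hat\sigma)$ is minus the derivative of $\Lambda_G^{-1}$, so its determinant is $\varphi_G(\sigma)^{-2}$. Hence the volume of $E(\theta)$ is a constant times $\varphi_G(\sigma)^{-1}$, respectively $\varphi_G(\sigma)$. For $z\in E(\theta)$ and $C$ complete, $|z_C|$, respectively $|(z^{-1})_C|$, is within constant factors of $|\sigma_C|$. Therefore, with $c_1>0$ independent of $\theta$,
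\begin{equation}\label{dikin}
\mu(E(\theta))\ge c_1g(\theta),\qquad\text{and}\qquad\langle z,\theta\rangle\le3n/2\quad\text{on }E(\theta).
\end{equation}

\emph{Step 2.} For each $z\in\partial\Omega$ there are a set $D$ and a unit vector $\xi\in\R^D$ without zero coordinates such that $z_D\ge0$ and $z_D\xi=0$. In type I, $D$ is complete. In type II, $D$ can be taken connected, by restricting a null vector of $z$ to a component of its support.

Fix such a set $D$, put $m=|D|$, and fix $\rho>0$. Let $U$ be the set of unit vectors of $\R^D$ with all $|\xi_v|>\rho$, equipped with surface measure (counting measure if $m=1$). It suffices to show that the set $Y$ of boundary points with $z_D\xi=0$ for some $\xi\in U$ is $\mu$-null.

For $\tau\ge1$ and $\xi\in U$, let $\theta_{\tau,\xi}=I+\tau\xi\xi\T$, projected by $\pi$ in type II. This is a point of $\Omega^*$, and $\langle z,\theta_{\tau,\xi}\rangle=\tr z+\tau\,\xi\T z_D\xi$. If $z\in Y$ has the null vector $\xi_0\in U$, then $\xi\T z_D\xi\le\|z_D\|\,|\xi-\xi_0|^2$. Hence
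\[
\liminf_{\tau\to\infty}\ \tau^{(m-1)/2}\int_Ue^{-\langle z,\theta_{\tau,\xi}\rangle}d\xi>0 .
\]
By Fatou's lemma and \eqref{dikin}, it is enough to prove that
\begin{equation}\label{goal}
\tau^{(m-1)/2}\int_U\mu(E(\theta_{\tau,\xi}))\,d\xi=\int_\Omega\tau^{(m-1)/2}\,\mathrm{vol}\{\xi\in U:z\in E(\theta_{\tau,\xi})\}\,\mu(dz)\longrightarrow0 .
\end{equation}

\emph{Step 3.} Let $z\in E(\theta_{\tau,\xi})$. We claim that, with $c_2>0$ independent of $z,\tau,\xi$,
\begin{equation}\label{three}
\tr z\le3n/2,\qquad\xi\T z_D\xi\le3n/(2\tau),\qquad|z_D|\ge c_2/\tau .
\end{equation}
The first two bounds follow from \eqref{dikin}. In type I the third follows from $z_D\ge\sigma_D/2$ and $|\sigma_D|=1/(1+\tau)$.

In type II, $D$ is connected, so the cliques meeting $D$ form a subtree of a junction tree whose edges are the separators meeting $D$. Since $|\sigma_C|=1+\tau|\xi_{C\cap D}|^2$, formula \eqref{hat} gives $|\hat\sigma|=O(\tau)$. Now $|z_D|\,|z_{V\setminus D}|\ge|z|\ge2^{-n}|\hat\sigma|^{-1}$, and $|z_{V\setminus D}|$ is bounded. This proves \eqref{three}.

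By \eqref{three}, all eigenvalues of $z_D$ but the smallest are bounded below by a positive constant. So $\xi$ lies within $O(\tau^{-1/2})$ of one of the two unit eigenvectors for the smallest eigenvalue. Thus the last integrand in \eqref{goal} is uniformly bounded. It vanishes outside $\{\tr z\le3n/2\}$, a set of finite measure. For fixed $z\in\Omega$ it vanishes for large $\tau$, because $z_D>0$. Dominated convergence gives \eqref{goal}.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem~\ref{shift}]
For $\eps>0$ define a linear bijection $A_\eps:I_{G^\sharp}\to I_G$, $x\mapsto\tilde x$, by
\begin{gather*}
\tilde x_{uu}=x_{vv}+2\eps x_{uv}+\eps^2x_{uu},\qquad\tilde x_{uv}=x_{vv}+\eps x_{uv},\\
\tilde x_{uw}=\begin{cases}x_{vw}+\eps x_{uw}&\text{if $w$ is adjacent in $G$ to $u$ and to $v$},\\ x_{vw}&\text{if $w\ne v$ is adjacent in $G$ to $u$ but not to $v$},\end{cases}
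\end{gather*}
the other entries being unchanged. If a bag $B$ contains $u$ and $v$, then $\tilde x_B$ is congruent to $x_B$ and $|\tilde x_B|=\eps^2|x_B|$. For every other bag, $\tilde x_B$ is a polynomial in $(\eps,x)$ which equals $x_{B^\sharp}$ at $\eps=0$.

Hence each compact subset of $Q_{G^\sharp}$ lies in $Q_\eps=A_\eps^{-1}Q_G$ for small $\eps$. A suitable power of $\eps$ times $H_a\circ A_\eps$, which we call $h_\eps$, tends to $H_{a^\sharp}$ locally uniformly on $Q_{G^\sharp}$.

By \eqref{treedet}, the logarithm of the determinant of the completion of $A_\eps x$ is a multiple of $\log\eps$ plus a function analytic in $(\eps,x)$ near $\{0\}\times Q_{G^\sharp}$. At $\eps=0$ this function is $\log|\hat x|$, computed for $G^\sharp$. So its gradient in $x$, namely $\Lambda_\eps=A_\eps^*\circ\Lambda_G\circ A_\eps$, is analytic there, with $\Lambda_0=\Lambda_{G^\sharp}$. Taking Jacobians,
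\[
\psi_\eps:=|\det A_\eps|\;\varphi_G\circ A_\eps\longrightarrow\varphi_{G^\sharp}\qquad\text{locally uniformly.}
\]
The map $\Lambda_\eps$ sends $Q_\eps$ bijectively onto its dual cone $P_\eps=A_\eps^*P_G$. By the implicit function theorem, each point of $P_{G^\sharp}$ has a neighbourhood which lies in $P_\eps$ for small $\eps$, and on which $\Lambda_\eps^{-1}\to\Lambda_{G^\sharp}^{-1}$ uniformly.

In the new variables, (I) and (II) read
\[
\int_{Q_\eps}e^{-\langle x,y\rangle}h_\eps(x)\psi_\eps(x)\,dx=\gamma h_\eps(\Lambda_\eps^{-1}y),\qquad
\int_{P_\eps}e^{-\langle x,y\rangle}h_\eps(\Lambda_\eps^{-1}y)\,dy=\gamma h_\eps(x)\psi_\eps(x).
\]
Let $\Omega,f,g$ now refer to $(G^\sharp,a^\sharp)$. The measures on the left have Laplace transforms converging to $\gamma g$ on the open set $\Omega^*$. By the continuity theorem for Laplace transforms, they converge vaguely to a measure $\mu$ with transform $\gamma g$. On $\Omega$, this measure has density $f$.

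If $z\notin\overline\Omega$, some $\theta\in\Omega^*$ is negative on a neighbourhood of $z$. For small $\eps$, this $\theta$ lies in the dual of the cone of integration, so the neighbourhood has no mass. Thus $\mu$ is carried by $\overline\Omega$. By Lemma~\ref{boundary} it is carried by $\Omega$, which is the required identity.
\end{proof}

\section{Almost homogeneous pairs}\label{almost}

\begin{defn}
The pair $(G,a)$ is \emph{almost homogeneous} if there are a vertex $c$ and a rooted forest on $V\setminus c$ with the following properties. Two vertices of $V\setminus c$ are adjacent if and only if one is an ancestor of the other. Every ancestor of a neighbour of $c$ is a neighbour of $c$. Finally, $a_C\neq0$ only if $C\setminus c$ is empty or is one of the sets $F_v=\{v\}\cup\{\text{ancestors of }v\}$.
\end{defn}

\begin{pro}\label{ah}
An admissible almost homogeneous pair is a Riesz pair.
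\end{pro}

We first exclude two configurations. In type I, let $X$ have the density $\gamma^{-1}e^{-\tr x}H_a(x)\varphi_G(x)$. For small $z\in Z_G$,
\begin{equation}\label{LX}
\E e^{-\langle X,z\rangle}=H_a\bigl(\pi((I+z)^{-1})\bigr).
\end{equation}
We compute the right side with Jacobi's formula $|(y^{-1})_C|=|y_{V\setminus C}|/|y|$.

\begin{lem}\label{K}
Let $G$ be complete, $n\ge2$, $R=V\setminus c$, and $H_a(x)=x_{cc}^p|x_R|^q|x|^s$. If $(G,a)$ is admissible, then $pq=0$.
\end{lem}

\begin{proof}
Identity (II) for $H_a$ is identity (I) for the function $H_a(y^{-1})|y|^{(n+1)/2}$, which has the same form with $p$ and $q$ exchanged. So we may assume (I).

Put $m=n-1$ and $X_{Rc}=X_{cc}^{1/2}X_R^{1/2}\omega$. The density factorizes, so $X_{cc}$, $X_R$ and $\omega$ are independent. The vector $\omega$ has density proportional to $(1-|\omega|^2)^{s-1-m/2}$ on the unit ball of $\R^m$. Hence $\E\,\omega\omega\T=I/(2s)$, and for $u\in R$
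\[
2\E X_{cu}^2=\E X_{cc}\,\E X_{uu}/s .
\]
By \eqref{LX}, $\E X_{cc}=s+p$, $\E X_{uu}=s+q$ and $\E e^{-2\eta X_{cu}}=(1-\eta^2)^{-(s+p+q)}$. Thus $s(s+p+q)=(s+p)(s+q)$, that is, $pq=0$.
\end{proof}

\begin{lem}\label{V}
Let $(G,a)$ be admissible and almost homogeneous, with $c$ adjacent to all other vertices. If $u,u'$ are leaves of different trees of the forest, then $a_{F_u}a_{F_{u'}}=0$.
\end{lem}

\begin{proof}
Put $p=a_{F_u}$ and $p'=a_{F_{u'}}$. Let $R$ be the tree containing $u$, and $R'=V\setminus(R\cup c)$. Every complete set lies in $R\cup c$ or in $R'\cup c$.

\emph{Type I.} The density of $X$ factorizes in the three variables $X_{cc}$, $(X_R,X_{Rc}X_{cc}^{-1/2})$ and $(X_{R'},X_{R'c}X_{cc}^{-1/2})$. They are therefore independent, and
\begin{equation}\label{indep}
\E X_{cu}^2X_{cu'}^2=\frac{\E X_{cc}^2}{(\E X_{cc})^2}\ \E X_{cu}^2\ \E X_{cu'}^2 .
\end{equation}
Put $s=\sum_{C\ni c}a_C$. By \eqref{LX},
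\[
\E e^{-\zeta X_{cc}-2\eta X_{cu}-2\eta'X_{cu'}}=(1+\zeta-\eta^2-\eta'^2)^{-s-p-p'}(1+\zeta-\eta'^2)^p(1+\zeta-\eta^2)^{p'}.
\]
So $X_{cc}$ is gamma with shape $s>0$. Expanding at $\zeta=0$ gives $2\E X_{cu}^2=s+p$, $2\E X_{cu'}^2=s+p'$ and
\[
4\E X_{cu}^2X_{cu'}^2=(s+p)(s+p')+s+p+p'.
\]
Now \eqref{indep} becomes $s(s+p+p')=(s+p)(s+p')$, that is, $pp'=0$.

\emph{Type II.} Let $Y$ have the density $\gamma^{-1}e^{-\tr y}H_a(\pi(y^{-1}))$. Its Laplace transform at $z$ is $(H_a\varphi_G)(I+z)$. For $z_{cc}=0$ this factorizes, so $(Y_R,Y_{Rc})$ and $(Y_{R'},Y_{R'c})$ are independent.

Use the coordinates \eqref{ycoord} with $r=c$, so that $y'=y_R\oplus y_{R'}$. For $F\subset V\setminus c$ put $\Sigma_F=(y'^{-1})_F$ and $\rho_F=b_F\T\Sigma_F^{-1}b_F\ge0$. Then
\[
|(y^{-1})_{F\cup c}|=|\Sigma_F|/\lambda,\qquad|(y^{-1})_F|=|\Sigma_F|(\lambda+\rho_F)/\lambda .
\]
Hence the joint density of $(y_R,b_R)$ and $(y_{R'},b_{R'})$ is a positive function of the first pair, times a positive function of the second, times
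\[
M=\int_0^\infty\lambda^{-\kappa}e^{-\lambda}\prod_{v\ne c}(\lambda+\rho_{F_v})^{a_{F_v}}\,d\lambda,\qquad\kappa=\sum_Ca_C .
\]
By independence, $M$ factorizes in the same way almost everywhere. By Fubini's theorem we can fix all the variables except $b_u,b_{u'}$ so that $M$ is almost everywhere finite and equal to a function of $b_u$ times a function of $b_{u'}$.

Among the $\rho_{F_v}$, only $\rho_{F_u}$ depends on $b_u$, and it is a nonconstant polynomial in $b_u$. The same holds for $u'$. So we can choose two values of $b_u$, giving $\rho_{F_u}=\rho_1\neq\rho_2$, and two values of $b_{u'}$, giving $\rho_{F_{u'}}=\rho'_1\ne\rho'_2$, such that the four values of $M$ are finite and satisfy $M_{11}M_{22}=M_{12}M_{21}$.

This equality says that the functions
\[
\Bigl(\frac{\lambda+\rho_2}{\lambda+\rho_1}\Bigr)^p\qquad\text{and}\qquad\Bigl(\frac{\lambda+\rho'_2}{\lambda+\rho'_1}\Bigr)^{p'}
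\]
are uncorrelated under the probability density proportional to the integrand of $M_{11}$. If $pp'\neq0$, both are strictly monotone in $\lambda$, and Chebyshev's covariance inequality gives a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{ah}]
We use induction on $n$, the case $n=1$ being trivial. The leaves of the forest are simplicial. If a leaf is free, its removal gives an admissible almost homogeneous pair, and we are done.

Assume that no leaf is free. Then every leaf $\ell$ is adjacent to $c$ and has $a_{F_\ell}\ne0$. So $c$ is adjacent to all other vertices, and by Lemma~\ref{V} the forest is a single tree. Let $r$ be its root.

We claim that $G$ is complete and that $a_C=0$ for all $C\ni c$ other than $\{c\}$ and $V$. This is clear if $n=2$. If $n\ge3$, uncross $(c,r)$. The graph does not change, and the only effect on $a$ is to move the exponent of $\{c\}$ to $\{r\}$. Theorem~\ref{shift} and Lemma~\ref{apex} give an admissible pair $(G-r,a')$. Here $a'_C=a_{C\cup r}$ unless $C$ is a clique or a separator of $G-r$. These exceptional sets have the form $(F_v\setminus r)\cup c$.

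So $(G-r,a')$ is almost homogeneous. By induction it is a Riesz pair and has a free vertex. Each vertex other than $c$ lies in a set $F_\ell\setminus r$, with $\ell$ a leaf, which has nonzero exponent and is not a clique. Hence the free vertex is $c$, and the claim follows.

Thus $a$ is supported on $\{c\}$, on $V$, and on a chain $F^1\subset\dots\subset F^{n-1}=V\setminus c$. If $a_{\{c\}}=0$, the support is a chain and $(G,a)$ is a Riesz pair.

Suppose $a_{\{c\}}\ne0$. Since $a_{V\setminus c}\neq0$, Lemma~\ref{K} shows that $a_{F^j}\ne0$ for some $j<n-1$. Let $\ell$ be the unique leaf, and uncross $(\ell,c)$. This only moves the exponent of $V\setminus c$ to $V\setminus\ell$, and makes $\ell$ free. Removing $\ell$, we obtain an admissible almost homogeneous pair on a smaller complete graph, in which the disjoint sets $\{c\}$ and $F^j$ have nonzero exponents. But the support of a Riesz pair on a complete graph is a chain. This contradicts the induction hypothesis.
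\end{proof}

\section{Blocks and the proof of the main theorem}\label{blocks}

\subsection{A criterion for Riesz pairs}

A \emph{block} is a nonempty connected set $D\subset V$ such that $C=N(D)$ is nonempty and complete. It is then a component of $G-C$. Put $k=|C|$. A \emph{$k$-sequence} is a sequence of complete sets with at least $k$ elements, in which consecutive sets are nested. Two sets are \emph{$k$-linked} if a $k$-sequence joins them. The \emph{weight} of $D$ is
\[
w_D=\sum\{a_B:\ B\text{ is $k$-linked to }C,\ B\cap D=\emptyset\}.
\]
The block is \emph{active} if $w_D\neq0$. Two blocks $D,D'$ \emph{cross} if $D\cap N(D')\neq\emptyset$ and $D'\cap N(D)\ne\emptyset$.

We shall use the following observation:
\begin{equation}\label{prop}
\text{if no term of a $k$-sequence equals $C$ and one term meets $D$, then all terms meet $D$.}
\end{equation}
Indeed, the sets $B\setminus C$ are then nonempty, complete and consecutively nested, so they lie in one component of $G-C$.

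\begin{lem}\label{simp}
Let $v$ be simplicial and let $D$ be a block.
\begin{enumerate}
\item If $v\in N(D)$, then $w_D=a_{N(D)}$.
\item If $v$ is free, $v\notin N(D)$ and $D\neq\{v\}$, then $D\setminus v$ is a block of $(G-v,a')$ with the same set $N(D)$ and the same weight. Every block of $G-v$ arises in this way.
\end{enumerate}
\end{lem}

\begin{proof}
Put $C=N(D)$ and $k=|C|$.

1. The set $N[v]\setminus C$ is complete and meets $D$, so it lies in $D$. Thus every complete set strictly containing $C$ meets $D$. Apply \eqref{prop} to the part of a $k$-sequence after its last visit to $C$: only $C$ contributes to $w_D$.

2. The statements on blocks hold because the neighbours of $v$ are pairwise adjacent. In a $k$-sequence joining two sets without $v$, each term containing $v$ can be replaced by $N(v)$. So being $k$-linked means the same in $G-v$ as in $G$.

It remains to see that $N[v]$ is counted in $w_D$ if and only if $N(v)$ is. If $|N(v)|\ge k$, these two sets are $k$-linked, and one meets $D$ if and only if the other does, since $D\neq\{v\}$. If $|N(v)|<k$, neither is counted, because $N[v]$ is then a clique different from $C$ with at most $k$ elements.
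\end{proof}

\begin{pro}\label{crit}
The pair $(G,a)$ is a Riesz pair if and only if no two active blocks cross.
\end{pro}

\begin{proof}
Let $H_a=\delta^\prec_s$ and let $D$ be active. We show by induction that all of $D$ precedes all of $N(D)$, which excludes crossings. The first vertex $v$ is free. It is not in $N(D)$, since otherwise $N(D)\subsetneq N[v]$ and $w_D=a_{N(D)}=0$. If $D=\{v\}$ we are done. Otherwise remove $v$ and apply Part 2 of Lemma~\ref{simp}.

Conversely, suppose that no two active blocks cross. By Part 2 of Lemma~\ref{simp} this property survives the removal of a free vertex, so it suffices to find one. Let $D$ be minimal under inclusion among the active blocks and the components of $G$. By Dirac's lemma applied to $D\cup N(D)$, the set $D$ contains a simplicial vertex $v$ of $G$.

If $v$ is not free, then $a_C\ne0$ for some $C$ with $v\in C\subsetneq N[v]$. The component $D'$ of $G-C$ containing $N[v]\setminus C$ is a block with $N(D')=C$. It is active by Part 1 of Lemma~\ref{simp}. Since $v\in D\cap N(D')$, we must have $D'\cap N(D)=\emptyset$. But $D'$ is connected and contains a neighbour of $v$, so $D'\subset D\setminus v$. This contradicts minimality.
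\end{proof}

\subsection{Weights in a tree model}

A \emph{port} of a tree model is a pair $e=(t,t^+)$ of adjacent nodes with $\emptyset\ne B_t\subset B_{t^+}$. Put $C_e=B_t$ and $k=|C_e|$. We attach three objects to $e$:
\begin{itemize}
\item $J_e$ is the component containing $t^+$ of the set of nodes with $|B|>k$;
\item $b_e$ is the total weight of the \emph{branch} of $e$, which consists of the nodes reachable from $t$ through nodes with $|B|\ge k$ without visiting $t^+$;
\item $D_e$ is the component of $G-C_e$ containing $B_{t^+}\setminus C_e$. It is a block, with $N(D_e)=C_e$.
\end{itemize}
The ports, the sets $J_e$ and the numbers $b_e$ are unchanged by uncrossing, whereas $C_e$ and $D_e$ may change. For a connected set $D$ we write $T_D$ for the subtree $\bigcup_{v\in D}T_v$.

\begin{lem}\label{ports}
\begin{enumerate}
\item All bags of $J_e$ lie in $C_e\cup D_e$. In particular, if $J_{e'}=J_e$ and $C_{e'}\neq C_e$, then $D_e$ and $D_{e'}$ cross.
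\item The weight of $D_e$ is the sum of the $b_{e'}$ over the ports with $J_{e'}=J_e$ and $C_{e'}=C_e$.
\item If every nonempty complete set is a bag, then every block is of the form $D_e$.
\end{enumerate}
\end{lem}

\begin{proof}
Part 1 follows from \eqref{prop}.

2. Put $C=C_e$ and $D=D_e$. The nodes whose bags contain a given complete set form a nonempty subtree. It follows that the nodes whose bags are $k$-linked to $C$ form the component of $\{|B|\ge k\}$ containing $t$. This component is the disjoint union of $J_e$ and the branches of the ports $e'=(t',t'^+)$ with $J_{e'}=J_e$.

The bags of $J_e$ meet $D$. If $C_{e'}=C$, the subtree $T_D$ contains $t'^+$ but not $t'$, so no bag of the branch meets $D$. If $C_{e'}\neq C$, no bag of the branch equals $C$: otherwise $C\subset B_{t'}$, because $t'$ lies on the path from that node to $t^+$. In this case $C_{e'}$ meets $D$ by Part 1, and so do all bags of the branch by \eqref{prop}.

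3. Let $t_0$ have the bag $N(D)$, and let $(t,t^+)$ be the edge by which the path from $t_0$ enters $T_D$. For $w\in N(D)$ the subtree $T_w$ contains $t_0$ and meets $T_D$, so it contains $t$. Also $B_{t^+}$ meets $D$ and $B_t$ does not, so $B_t\subset B_{t^+}$ and $B_t\subset N(D)$. Hence $B_t=N(D)$ and $D=D_{(t,t^+)}$.
\end{proof}

Three compound operations are available. If $C$ is complete, successive uncrossings inside $C$ produce a vertex with subtree $\bigcap_{v\in C}T_v$. If $D$ is connected, successive uncrossings inside $D$ produce a vertex with subtree $T_D$.

The third operation is \emph{straightening around} a vertex $c$. As long as two subtrees $T_u,T_v$ with $u,v\ne c$ intersect without being nested, uncross them. This terminates because $\sum_v|T_v|^2$ increases, and it leaves $T_c$ unchanged. At the end, call $u$ an ancestor of $v$ if $T_u\supset T_v$, breaking ties by a fixed linear order. We obtain a rooted forest on $V\setminus c$, and each $B_t\setminus c$ is empty or a set $F_v$. So the resulting pair is almost homogeneous.

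List each $B_t\setminus c$ starting from the root. For two nodes with $|B\setminus c|\ge k$ we then have:
\begin{equation}\label{S}
\text{the first $k$ entries of their lists agree}\iff|B\setminus c|\ge k\text{ along the path joining them.}
\end{equation}
Indeed, adjacent lists extend one another, which gives $\Leftarrow$. The subtrees of common vertices contain the path, which gives $\Rightarrow$.

By Theorem~\ref{shift} and Propositions~\ref{ah} and~\ref{crit}, we have the following principle.
\begin{quote}
$(*)$ If an admissible pair is uncrossed any number of times and then straightened, no two active blocks of the resulting pair cross.
\end{quote}

\subsection{Proof of Theorem~\ref{main}}

Let $(G,a)$ be admissible, and take a tree model in which every nonempty complete set is a bag. By Proposition~\ref{crit}, we have to show that no two active blocks cross.

\medskip\noindent\emph{Step 1: among the ports with a given $J_e=J$, at most one bag $C_e$ gives an active block.}

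Let $W$ be the sum of the $b_e$ over these ports. Fix one of their bags $C$, with $|C|=k$, and let $w$ be the weight of the corresponding block. Produce a vertex $c$ with $T_c=\bigcap_{v\in C}T_v$ and straighten around it.

The ports whose bag was $C$ now have a common bag, which contains $c$. The bags of the other ports do not contain $c$. They all coincide by \eqref{S}, since $|B\setminus c|\ge k$ on $J$. If such other ports exist, Lemma~\ref{ports} gives two crossing blocks of weights $w$ and $W-w$. By $(*)$, $w(W-w)=0$. This equation is trivial if there are no other ports.

So every nonzero weight attached to $J$ equals $W$. These weights add up to $W$, so at most one of them is nonzero.

Uncrossing sends equal bags to equal bags. By Step 1 and Part 2 of Lemma~\ref{ports}, it follows that \emph{if $D_e$ is active, it remains active after any sequence of uncrossings}.

\medskip\noindent\emph{Step 2: a crossing can be kept until the end.}

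Suppose that active blocks $D=D_e$ and $D'=D_{e'}$ cross, where $e=(t,t^+)$ and $e'=(t',t'^+)$. Put $C=C_e$, $C'=C_{e'}$, and assume $k=|C|\le|C'|$. The letters $C,C',D,D'$ will refer to the original model, and $C_e,C_{e'},D_e,D_{e'}$ to the final one. To contradict $(*)$, it suffices to reach a straightened model in which $D_e$ and $D_{e'}$ cross.

\smallskip\noindent\emph{Case 1: $J_e\cap J_{e'}\ne\emptyset$.} Then $J_{e'}\subset J_e$. Produce a vertex $c$ with $T_c=T_{D'}$ and straighten around it. The subtree $T_c$ contains $t$ and $t'^+$ but not $t'$. So $c\in C_e\cap D_{e'}$ and $c\notin C_{e'}$. Since $|C_{e'}|\ge|C_e|$, the set $C_{e'}$ has a vertex outside $C_e$. This vertex lies in $B_{t'^+}$, a bag of $J_e$, hence in $D_e$. So the blocks cross.

\smallskip\noindent\emph{Case 2: $J_e\cap J_{e'}=\emptyset$.} The subtree $T_D$ contains $t^+$ and $t'$ but not $t$, and symmetrically for $T_{D'}$. So the path from $t$ to $t'$ has the form $t,t^+,\dots,t'^+,t'$, and its interior $L$ lies in $T_D\cap T_{D'}$. In particular, no bag on $L$ is contained in $C$ or in $C'$. Since $t'^+\notin J_e$, some node $t_0\in L$ has $|B_{t_0}|\le k$.

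Produce vertices with the subtrees $T_{C\setminus C'}$ and $T_{C'\setminus C}$. If these subtrees meet, uncross them. Call a vertex \emph{inner} if its subtree now contains neither $t$ nor $t'$.

Every node of $L$ lies in the subtree of an inner vertex. Indeed, if its original bag had a vertex outside $C\cup C'$, that vertex is untouched and inner. Otherwise the node lies in $T_{C\setminus C'}\cap T_{C'\setminus C}$, which avoids $t$ and $t'$.

Adjacent bags are nested, so adjacent nodes of $L$ share an inner vertex. Hence the inner vertices whose subtrees meet $L$ form a connected set. From it we produce a vertex $c$ with $L\subset T_c$ and $t,t'\notin T_c$. Straighten around $c$.

Now $B_{t^+}=C_e\cup c$ and $B_{t'^+}=C_{e'}\cup c$. So $c$ lies in $D_e\cap D_{e'}$ and is adjacent to all of $C_e\cup C_{e'}$. Consequently $C_{e'}\setminus C_e\subset D_e$ and $C_e\setminus C_{e'}\subset D_{e'}$.

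Since $|B_{t_0}\setminus c|<k$, property \eqref{S} shows that $C_e$ is not the initial segment of length $k$ of $C_{e'}$. Both sets are of the form $F_v$, so neither contains the other. Hence the blocks cross.

\medskip
Both cases contradict $(*)$. So $(G,a)$ is a Riesz pair, and Lemma~\ref{free} gives the inequalities and the constants. \qed

\section{Inverse mean map and variance function on $Q_G$}\label{var}

By Theorem~\ref{main}, every admissible family of type I consists of the laws proportional to $e^{-\langle x,y\rangle}\delta^\prec_s(x)\varphi_G(x)\,dx$, $y\in P_G$. Their means were found by Andersson and Klein (2010). The next formulas extend to all these families those of Graczyk, Ishi and Mamane (2017) for paths. For homogeneous cones see Graczyk, Ishi and Ko{\l}odziejek (2019).

Number the vertices $1,\dots,n$ according to $\prec$. For $m\in Q_G$ and $W=\{v,\dots,n\}$, put $S_v=\hat m_{V,W}(\hat m_W)^{-1}\hat m_{W,V}$, and put $S_{n+1}=0$.

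\begin{pro}
The inverse mean map is $\psi(m)=\grad\log\delta_s^\prec(m)$. The variance function is
\[
\mathbf V(m)u=\sum_{v=1}^n\frac1{s_v}\,\pi\bigl(S_vuS_v-S_{v+1}uS_{v+1}\bigr),\qquad u\in Z_G .
\]
\end{pro}

\begin{proof}
Use the coordinates of Lemma~\ref{free} at the first vertex, and put $N=N(1)$. Then $x'$ follows the corresponding law on $Q_{G-1}$, with mean $m'$, say. Given $x'$, the variable $\alpha$ is gamma with mean $(s_1-|N|/2)/\lambda$, and $\beta$ is Gaussian with mean $-b$ and covariance $(2\lambda x'_N)^{-1}$. So the mean $m$ has coordinates $(s_1/\lambda,-b,m')$.

Put $\alpha_v=|m_{v\cup v^+}|/|m_{v^+}|$ and $f_v=\alpha_v^{-1/2}(e_v-m_{v^+}^{-1}m_{v^+v})$. By induction,
\[
\hat m^{-1}=\sum_vf_vf_v\T,\qquad\psi(m)=\sum_vs_vf_vf_v\T .
\]
Since $\grad\log\alpha_v=f_vf_v\T$, the first formula follows.

Let $(g_v)$ be the basis dual to $(f_v)$. The vectors $f_v,\dots,f_n$ span the coordinate space of $\{v,\dots,n\}$. Hence $S_v=\sum_{w\ge v}g_wg_w\T$, and $g_w\T df_v=0$ for $w<v$. For a variation $dm$, put $u=d\psi$ and $u_1=d(\hat m^{-1})$. Then $g_v\T ug_w=s_{\min(v,w)}\,g_v\T u_1g_w$. Therefore
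\[
\mathbf V(m)u=-dm=\pi(\hat mu_1\hat m)=\pi\Bigl(\sum_{v,w}\frac{g_vg_v\T\,u\,g_wg_w\T}{s_{\min(v,w)}}\Bigr).
\]
Grouping the terms according to $\min(v,w)$ gives the second formula.
\end{proof}

\section{Relations with the type I and type II Wishart distributions of Letac and Massam}\label{LM}

Let $G$ be connected and not complete, with $k$ cliques. Letac and Massam (2007) consider the functions
\[
H(\alpha,\beta;x)=\prod_K|x_K|^{\alpha(K)}\prod_S|x_S|^{-\nu(S)\beta(S)} .
\]
In our terms, $\mathcal A$ is the set of $(\alpha,\beta)$ for which $H(\alpha,\beta)$ satisfies (I), and $\mathcal B$ is the set for which $H(\alpha,\beta)/\varphi_G$ satisfies (II).

An order $P=(K_1,\dots,K_k)$ of the cliques is \emph{perfect} if each $S_j=K_j\cap(K_1\cup\dots\cup K_{j-1})$, $j\ge2$, lies in an earlier clique. Consider the equations
\begin{equation}\label{EP}
\sum_{j:\,S_j=S}\alpha(K_j)=\nu(S)\beta(S)\qquad\text{for all separators }S\neq S_2 .
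\end{equation}
Let $A_P$ be the set of solutions of \eqref{EP} for which the integral in (I) converges. Let $B_P$ be the set of $(\alpha,\beta)$ for which the exponents of $H(\alpha,\beta)/\varphi_G$ solve \eqref{EP} and the integral in (II) converges. (We read the inequalities of Letac and Massam as these conditions of convergence.) Their Theorems 3.3 and 3.4 give $A_P\subset\mathcal A$ and $B_P\subset\mathcal B$. They conjectured that $\mathcal A=\bigcup_PA_P$ and $\mathcal B=\bigcup_PB_P$ for non-homogeneous $G$.

For an eliminating order $\prec$, call the sets $w\cup w^+$ \emph{families}, and let $r(\prec)$ be the number of separators that are families. Put
\begin{align*}
\mathcal A_\prec&=\{(\alpha,\beta):\ H(\alpha,\beta)=\delta^\prec_s\ \text{ with all }s_v>|v^+|/2\},\\
\mathcal B_\prec&=\{(\alpha,\beta):\ H(\alpha,\beta)=\delta^\prec_{-s}\,\varphi_G\ \text{ with all }s_v>-1-|v^+|/2\}.
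\end{align*}

\begin{thm}\label{LMthm}
\begin{enumerate}
\item We have $\mathcal A=\bigcup_\prec\mathcal A_\prec$ and $\mathcal B=\bigcup_\prec\mathcal B_\prec$. The sets $\mathcal A_\prec$ and $\mathcal B_\prec$ are convex, of dimension $k+r(\prec)$.
\item Each of the equalities $\mathcal A=\bigcup_PA_P$ and $\mathcal B=\bigcup_PB_P$ holds if and only if no separator of $G$ is properly contained in another.
\end{enumerate}
\end{thm}

In particular the conjecture is true, on both cones, for all trees and for all band graphs. The dimension count which makes it fail is the mechanism behind the counterexamples of Ben-David and Rajaratnam (2020).

\begin{proof}
1. The two equalities are Theorem~\ref{main}. The exponent of $|x_C|$ in $\delta_s^\prec$ is $s_w-\sum_{v^+=C}s_v$, where the first term is present only if $C$ is the family of $w$. For $s=(1,\dots,1)$ we have $\delta^\prec_s=|\hat x|$. Comparison with \eqref{hat} shows the following.
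\begin{itemize}
\item Every clique is a family.
\item A separator $S$ equals $v^+$ for $\nu(S)+1$ vertices $v$ if it is a family, and for $\nu(S)$ vertices otherwise.
\item Any other nonempty complete set equals $v^+$ for one vertex if it is a family, and for none otherwise.
\end{itemize}
Join $v$ to $w$ whenever $v^+=w\cup w^+$ and this set is not a separator. This splits $V$ into chains, and $\delta^\prec_s$ has the form $H(\alpha,\beta)$ exactly when $s$ is constant on each chain.

A chain starts at a vertex whose family $K$ is a clique or a separator. It ends at a vertex $v$ for which $S(K):=v^+$ is a separator or empty, and it consists of the vertices of $K\setminus S(K)$. So there are $k+r(\prec)$ chains. The map $s\mapsto\delta^\prec_s$ is injective, large constant $s$ satisfy the inequalities, and $\varphi_G$ has the form $H(\alpha,\beta)$. Part 1 follows.

2. Let $S\subsetneq S'$ be separators. Take an eliminating order ending with $S'\setminus S$ followed by $S$. Both separators are families, so $r(\prec)\ge2$. But each $A_P$ and each $B_P$ lies in an affine space of dimension $k+1$. So both equalities fail.

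Now suppose that no separator is properly contained in another. It suffices to show that a function $\delta^\prec_s$ of the form $H(\alpha,\beta)$ satisfies \eqref{EP} for some $P$. Since $G$ is connected, only the last vertex has $v^+=\emptyset$. A chain starting at a separator cannot end at a smaller separator, so it ends at the last vertex. Hence at most one separator $S_0$ is a family.

List the initial families $K$ of the chains in decreasing order of the last vertices of the chains. Then each chain $K\setminus S(K)$ is disjoint from the earlier sets in the list. Each nonempty $S(K)$ lies in the family of its first vertex, and hence in an earlier set of the list.

If no separator is a family, this list is a perfect order of the cliques, with $S_j=S(K_j)$ for $j\ge2$. Otherwise the list starts with $S_0$, and $\nu(S_0)+1\ge2$ cliques have $S(K)=S_0$. Move these cliques to the front and delete $S_0$. We again get a perfect order with $S_j=S(K_j)$ for $j\ge2$, and now $S_2=S_0$.

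In both cases $\alpha(K_j)$ is the value of $s$ on the chain of $K_j$, and a separator $S\ne S_2$ is not a family. Its exponent is therefore $-\sum_{v^+=S}s_v=-\sum_{j:\,S_j=S}\alpha(K_j)$, which is \eqref{EP}.
\end{proof}

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}
\item Andersson, S.~A., Klein, T. (2010). On Riesz and Wishart distributions associated with decomposable undirected graphs. \emph{J. Multivariate Anal.} 101, 789--810.
\item Ben-David, E., Li, T., Massam, H., Rajaratnam, B. (2011). High dimensional Bayesian inference for Gaussian directed acyclic graph models. arXiv:1109.4371.
\item Ben-David, E., Rajaratnam, B. (2020). On the Letac--Massam conjecture and existence of high dimensional Bayes estimators for graphical models. \emph{Electron. J. Stat.} 14, 580--604.
\item Dawid, A.~P., Lauritzen, S.~L. (1993). Hyper Markov laws in the statistical analysis of decomposable graphical models. \emph{Ann. Statist.} 21, 1272--1317.
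\item Gavril, F. (1974). The intersection graphs of subtrees in trees are exactly the chordal graphs. \emph{J. Combin. Theory Ser. B} 16, 47--56.
\item Graczyk, P., Ishi, H., Ko{\l}odziejek, B. (2019). Wishart laws and variance function on homogeneous cones. \emph{Probab. Math. Statist.} 39, 337--360.
\item Graczyk, P., Ishi, H., Mamane, S. (2017). Wishart exponential families on cones related to $A_n$ graphs. arXiv:1702.04065.
\item Graczyk, P., Ishi, H., Mamane, S., Ochiai, H. (2017). On the Letac--Massam conjecture on cones $Q_{A_n}$. \emph{Proc. Japan Acad. Ser. A} 93, 16--21.
\item Letac, G., Massam, H. (2007). Wishart distributions for decomposable graphs. \emph{Ann. Statist.} 35, 1278--1323.
\item Roverato, A. (2000). Cholesky decomposition of a hyper inverse Wishart matrix. \emph{Biometrika} 87, 99--112.
\end{list}
\end{document}
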